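\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Op}{\mathcal{O}^{\mathfrak{p}}}
\newcommand{\Oq}{\mathcal{O}^{\mathfrak{q}}}
\newcommand{\Sp}{\mathcal{S}^{\mathfrak{p}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
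\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}

\begin{document}

\title[Auslander regularity of category $\mathcal{O}$]
{Auslander regularity of category $\mathcal{O}$\\ via homological duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ko, Mazorchuk and Mr{\dj}en that
blocks of (parabolic) category $\mathcal{O}$ are Auslander regular and blocks
of its $\mathcal{S}$-subcategories are Auslander-Gorenstein. The proof rests on
the functors $\mathrm{Ext}^j_{U(\mathfrak{g})}(-,U(\mathfrak{g}))$ and treats all
blocks at once. It uses no Kazhdan-Lusztig theory, Koszul duality or
translation functors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, motivation and description of the results}\label{s1}

\subsection{Category $\mathcal{O}$}\label{s1.1}

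Throughout, $\fg=\mathfrak{n}_-\oplus\fh\oplus\mathfrak{n}_+$ is a triangular
decomposition of a finite dimensional complex semi-simple Lie algebra,
$\fb=\fh\oplus\mathfrak{n}_+$ and $U=U(\fg)$. The Bernstein-Gelfand-Gelfand
category $\cO$ consists of the finitely generated $U$-modules which are
semi-simple over $\fh$ and locally finite over $\fb$, see \cite{Hu}.

A parabolic subalgebra $\fp\supseteq\fb$ determines two further categories.
One is the {\em parabolic category} $\Op$ of \cite{RC}, formed by the objects
of $\cO$ that are locally finite over $\fp$. Thus $\cO^{\fb}=\cO$. The other is
the {\em $\mathcal{S}$-subcategory} $\Sp$ of \cite{FKM}, a Serre quotient whose
definition is recalled in Subsection~\ref{s4.1}. Each block of these categories
is the module category of a finite dimensional algebra, and we use the same
terminology for the block and for the algebra.

\subsection{Auslander regular algebras}\label{s1.2}

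Let $A$ be a finite dimensional algebra. One calls $A$ {\em Auslander-Gorenstein}
if there is an exact sequence
\begin{displaymath}
0\to {}_AA\to J^0\to J^1\to\dots\to J^k\to 0
\end{displaymath}
in which every $J^i$ is injective and satisfies $\pd J^i\leq i$. If, moreover,
the global dimension of $A$ is finite, one calls $A$ {\em Auslander regular}.
See \cite{KM} for a survey.

\subsection{Motivation}\label{s1.3}

Answering a question of Marczinzik, Ko, Mazorchuk and Mr{\dj}en established
these properties for the categories above in \cite[Theorem~A]{KMM}. Theirs is
the only proof we know of. For the principal block, it combines Koszul and
Ringel self-duality, Kazhdan-Lusztig combinatorics, and the formulae of
\cite{Ma1,Ma2} for the projective dimensions of tilting and injective modules in
terms of Lusztig's $\mathbf{a}$-function. The parabolic case needs, in addition,
parabolic-singular Koszul duality and the formulae of \cite{CM}. The remaining
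blocks are reached by translation functors and Soergel's reduction to integral
weights. Our aim is to show that all of this can be replaced by elementary
homological algebra over $U$.

\subsection{The main result}\label{s1.4}

We reprove the result of \cite{KMM} in its full generality
(see Theorems~\ref{thmO} and~\ref{thmS}).

\begin{thmx}\label{thmA}
Let $\fp\supseteq\fb$ be any parabolic subalgebra. Then every block of $\Op$,
in particular every block of $\cO$, is Auslander regular, and every block of
$\Sp$ is Auslander-Gorenstein.
\end{thmx}

Put $c(M)=\dim(\fg/\fp)-\GK M$, where $\GK$ is the Gelfand-Kirillov dimension.
The heart of the proof is that, for $M\in\Op$ and a simple module $L\in\Op$ with
projective cover $P(L)$,
\begin{displaymath}
\Ext^i_{\Op}\big(M,P(L)\big)\neq 0\quad\Longrightarrow\quad 2c(M)\leq i\leq 2c(L).
\end{displaymath}
The first inequality bounds from below the positions in which an indecomposable
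injective can occur in the minimal coresolution of a projective. The second one
bounds its projective dimension from above by the same number. As a by-product,
the projective dimensions of injectives, which are an input in \cite{KMM}, are
obtained here as an output, see Section~\ref{s5}.

\subsection{Method and earlier work}\label{s1.5}

We compute extensions into $P(L)$ by applying the homological duality
$\mathrm{RHom}_U(-,U)$ twice, with the simple preserving duality of $\cO$ in
between. Each application contributes one half of the bounds above.

The separate ingredients have a history. Lemma~\ref{lemGK} is classical, see
\cite[Chapter~2]{Bj}. For the homological dual of a Verma module, see \cite{Ke}.
That homological duality realizes Ringel duality was shown for rational
Cherednik algebras in \cite[Section~4.1]{GGOR}; for Ringel self-duality of $\cO$
itself, see \cite{So}. That homological duality is perverse with respect to
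dimension of support appears in the work of Bezrukavnikov and Losev \cite{BL} and
in \cite[Lemma~2.5]{Lo}. These are the ideas closest to our argument.
Proposition~\ref{propKey} reflects the description of the Serre functor of $\cO$
as the square of a Ringel duality functor, see \cite{BBM,MS}. The plan of passing
through tilting modules and adding two estimates is already in \cite{KMM}, as is
the plan of descending resolutions from $\cO$ to $\Sp$. The contribution of this
note is to combine these ideas into a direct proof of Theorem~\ref{thmA}.

We take for granted only basic commutative algebra, good filtrations,
Poincar\'e duality for Lie algebra cohomology, and the textbook facts listed in
Subsection~\ref{s3.1}.

\section{Homological duality for the enveloping algebra}\label{s2}

\subsection{Setup}\label{s2.1}

Fix $\fp$ and set $d=\dim\fp$. The algebra $U$ is noetherian of finite global
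dimension, and $\gr U$ is the polynomial algebra $S=S(\fg)$. For a finitely
generated $U$-module $M$, the number $\GK M$ is the dimension of the support of
the $S$-module $\gr M$, for any good filtration on $M$, see
\cite[Chapter~7]{KL}. So this support has codimension $d+c(M)$. We set
$c(0)=\infty$. For a submodule $N\subseteq M$, the support of $\gr M$ is the union
of those of $\gr N$ and $\gr(M/N)$. Hence, for $M$ of finite length,
\begin{equation}\label{eqMin}
c(M)=\min\{c(L)\,:\,L\text{ is a composition factor of }M\}.
\end{equation}

We turn right modules into left modules, and conversely, using the antipode
$x\mapsto -x$, $x\in\fg$. This does not affect $\GK$. For $a\in\mathbb{Z}$, we
then have a contravariant functor
\begin{displaymath}
E^aM:=\Ext^{d+a}_U(M,U)
\end{displaymath}
from finitely generated left $U$-modules to finitely generated left $U$-modules.

\subsection{Dimension estimates}\label{s2.2}

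\begin{lemma}\label{lemGK}
For a finitely generated $U$-module $M$, we have:
\begin{enumerate}[$($i$)$]
\item\label{lemGK.1} $E^aM=0$ for $a<c(M)$;
\item\label{lemGK.2} $c(E^aM)\geq\max\{a,c(M)\}$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a good filtration on $M$, and lift a resolution of $\gr M$ by graded free
$S$-modules of finite rank to a filtered free resolution of $M$. Applying
$\Hom_U(-,U)$ gives a filtered complex which computes $\Ext^\bullet_U(M,U)$ and
whose associated graded complex computes $\Ext_S^\bullet(\gr M,S)$. Therefore, for
the induced good filtration, $\gr\Ext^j_U(M,U)$ is a subquotient of
$Y^j:=\Ext^j_S(\gr M,S)$.

As $S$ is Cohen-Macaulay, $Y^j=0$ when $j$ is less than the codimension $d+c(M)$
of the support of $\gr M$. This gives \ref{lemGK.1}. The support of $Y^j$ lies in
that of $\gr M$. It has codimension at least $j$, because the localization of $S$
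at a prime of height less than $j$ has global dimension less than $j$. Taking
$j=d+a$ gives \ref{lemGK.2}.
\end{proof}

\subsection{Induced modules}\label{s2.3}

For a finite dimensional $\fp$-module $V$, put $\Ind V=U\otimes_{U(\fp)}V$ and
$V^\vee=V^*\otimes\Lambda^d\fp^*$.

\begin{lemma}\label{lemInd}
We have $E^0(\Ind V)\cong\Ind V^\vee$, and $E^a(\Ind V)=0$ for $a\neq 0$.
\end{lemma}

\begin{proof}
Poincar\'e duality, see \cite[Chapter~VI]{Kn}, is an isomorphism
$H^j(\fp,X)\cong H_{d-j}(\fp,X\otimes\Lambda^d\fp^*)$, natural in the $\fp$-module
$X$. Together with Shapiro's lemma, it gives isomorphisms of right $U$-modules
\begin{displaymath}
\Ext^j_U(\Ind V,U)\cong H^j(\fp,V^*\otimes U)\cong H_{d-j}(\fp,V^\vee\otimes U)
\cong\Tor_{d-j}^{U(\fp)}(V^\vee,U).
\end{displaymath}
Since $U$ is free over $U(\fp)$, the last term vanishes for $j\neq d$. For $j=d$,
it is $V^\vee\otimes_{U(\fp)}U$, which the antipode turns into $\Ind V^\vee$.
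\end{proof}

\section{Regularity of (parabolic) category $\mathcal{O}$}\label{s3}

\subsection{Category $\mathcal{O}^{\mathfrak{p}}$}\label{s3.1}

We work with the whole of $\Op$, with no restriction on weights or central
characters. In this section, $\Hom$ and $\Ext$ without a subscript are taken in
$\Op$. We use the following facts. For the first two, see \cite{RC} and
\cite[Chapters~3 and~9]{Hu}. The third one holds for all quasi-hereditary
algebras, see \cite{Ri}.

\begin{enumerate}[(F1)]
\item\label{F1} The category $\Op$ is a Serre subcategory of $\cO$. It is a
direct sum of blocks, each equivalent to the module category of a
quasi-hereditary algebra and hence of finite global dimension. The standard
modules are the parabolic Verma modules $\Ind V$, where $V$ is a simple finite
dimensional $\fp$-module.
\item\label{F2} There is an exact contravariant involution $M\mapsto M^\star$ of
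$\cO$ which fixes simple modules up to isomorphism. It preserves $\Op$, where it
swaps standard and costandard modules. It also swaps the projective cover $P(L)$
and the injective envelope $I(L)$, taken in $\Op$, of a simple module $L$.
\item\label{F3} Direct summands of modules with a standard filtration have a
standard filtration. A module $T$ with a standard filtration is {\em tilting},
that is, also has a costandard filtration, if and only if $\Ext^1(\Delta,T)=0$ for
all standard $\Delta$. Tilting modules with the same composition multiplicities
are isomorphic.
\end{enumerate}

By \ref{F2} and \ref{F3}, we have $T^\star\cong T$ for every tilting module $T$.
By \ref{F2} and \eqref{eqMin}, we have $c(M^\star)=c(M)$.

\subsection{Homological duality on $\mathcal{O}^{\mathfrak{p}}$}\label{s3.2}

Let $\cC$ be the full subcategory of $\Op$ formed by the direct summands of the
modules $\Ind V$, where $V$ is finite dimensional and semi-simple over $\fh$. It
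contains the standard modules, and all its objects have standard filtrations.
Every $M\in\Op$ is generated by a finite dimensional $\fp$-submodule $V$, so is a
quotient of $\Ind V$. Hence $\cC$ contains the projective objects of $\Op$.

By Lemma~\ref{lemInd}, the functors $E^a$ with $a\neq 0$ vanish on $\cC$, and
$D:=E^0$ maps $\cC$ to $\cC$. In other words, $D$ is the restriction to $\cC$ of
$\mathrm{RHom}_U(-,U)[d]$. Every finitely generated $U$-module has a finite
resolution by finitely generated projectives, and these are reflexive. Therefore
$D^2\cong\mathrm{Id}_{\cC}$, and we have isomorphisms
\begin{equation}\label{eqD}
\Hom(X,Y)\cong\Hom(DY,DX),\qquad \Hom(X,DY)\cong\Hom(Y,DX),
\end{equation}
natural in $X,Y\in\cC$.

Let $Q_\bullet$ be a finite projective resolution of $M$ in $\Op$. Since
$\Ext_U^j(Q_i,U)=0$ for $j\neq d$, the spectral sequence
$\Ext^j_U(Q_i,U)\Rightarrow\Ext_U^{i+j}(M,U)$ has only one non-zero row. Thus
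\begin{equation}\label{eqE}
E^aM\cong H^a(DQ_\bullet)\quad\text{for all }a\in\mathbb{Z}.
\end{equation}
In particular, all functors $\Ext^j_U(-,U)$ preserve $\Op$. These functors do not
depend on $\fp$, so they preserve $\Oq$ for every parabolic $\fq\supseteq\fb$.

\begin{lemma}\label{lemT}
Let $L\in\Op$ be simple and $T_L:=DP(L)$. Then
\begin{equation}\label{eqT}
\dim\Ext^a(N,T_L)=[E^aN:L]\quad\text{for all }N\in\Op\text{ and }a\geq 0.
\end{equation}
Moreover, $\Ext^a(X,T_L)=0$ for $X\in\cC$ and $a>0$, and $T_L$ is tilting.
\end{lemma}

\begin{proof}
For a finite projective resolution $Q_\bullet$ of $N$, the second isomorphism in
\eqref{eqD} gives $\Hom(Q_\bullet,T_L)\cong\Hom(P(L),DQ_\bullet)$. As
$\Hom(P(L),-)$ is exact, taking cohomology and using \eqref{eqE} gives
$\Ext^a(N,T_L)\cong\Hom(P(L),E^aN)$. This proves \eqref{eqT}. The vanishing follows
because $E^aX=0$ for $X\in\cC$ and $a>0$. As $\cC$ contains both $T_L$ and the
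standard modules, $T_L$ is tilting by \ref{F3}.
\end{proof}

\subsection{$\mathcal{O}^{\mathfrak{p}}$ is Auslander regular}\label{s3.3}

\begin{theorem}\label{thmO}
Every block of $\Op$ is Auslander regular.
\end{theorem}

We deduce this from the following statement. Its last claim is needed only in
Section~\ref{s4}.

\begin{proposition}\label{propKey}
Let $M,L\in\Op$, with $L$ simple, and assume that $\Ext^i(M,P(L))\neq 0$. Then:
\begin{enumerate}[$($i$)$]
\item\label{propKey.1} $L$ is a composition factor of
$E^a\big((E^bM)^\star\big)$ for some $a,b\geq 0$ with $a+b=i$;
\item\label{propKey.2} $2c(M)\leq i\leq 2c(L)$;
\item\label{propKey.3} if $M\in\Oq$ for a parabolic $\fq\supseteq\fp$, then
$L\in\Oq$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q_\bullet$ be a finite projective resolution of $M$. The first isomorphism in
\eqref{eqD} gives $\Hom(Q_\bullet,P(L))\cong\Hom(T_L,DQ_\bullet)$. Each term of
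$DQ_\bullet$ is a direct sum of modules of the form $T_{L'}$, and $T_L\in\cC$. So
these terms are acyclic for $\Hom(T_L,-)$ by Lemma~\ref{lemT}. In view of
\eqref{eqE}, the hypercohomology spectral sequence therefore reads
\begin{displaymath}
\Ext^a(T_L,E^bM)\ \Longrightarrow\ \Ext^{a+b}(M,P(L)).
\end{displaymath}
Hence there are $a,b\geq 0$ with $a+b=i$ such that $\Ext^a(T_L,E^bM)\neq 0$. Put
$N=(E^bM)^\star$. Applying $\star$ and using $T_L^\star\cong T_L$, we get
$\Ext^a(N,T_L)\neq 0$. Now \eqref{eqT} gives $[E^aN:L]\neq 0$, which is
Claim~\ref{propKey.1}.

By Lemma~\ref{lemGK}\ref{lemGK.2}, we have $c(N)=c(E^bM)\geq\max\{b,c(M)\}$. Since
$E^bM$ and $E^aN$ are non-zero, Lemma~\ref{lemGK}\ref{lemGK.1} gives
\begin{displaymath}
b\geq c(M)\qquad\text{and}\qquad a\geq c(N)\geq c(M).
\end{displaymath}
On the other hand, \eqref{eqMin} and Lemma~\ref{lemGK}\ref{lemGK.2} give
\begin{displaymath}
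c(L)\geq c(E^aN)\geq\max\{a,c(N)\}\geq\max\{a,b\}.
\end{displaymath}
So both $a$ and $b$ lie between $c(M)$ and $c(L)$, and Claim~\ref{propKey.2}
follows.

Claim~\ref{propKey.3} follows from Claim~\ref{propKey.1}, since $\Oq$ is a Serre
subcategory preserved by $\star$ and by all $\Ext^j_U(-,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmO}]
Let $L\in\Op$ be simple. The upper bound in
Proposition~\ref{propKey}\ref{propKey.2} says that $\idim P(L)\leq 2c(L)$.
Applying $\star$, we obtain
\begin{equation}\label{eqPd}
\pd I(L)\leq 2c(L).
\end{equation}
Suppose that $I(L)$ is a summand of the $i$-th term of the minimal injective
coresolution of a projective module $P$. Then $\Ext^i(L,P)\neq 0$, so the lower
bound in Proposition~\ref{propKey}\ref{propKey.2} gives $2c(L)\leq i$. Hence
$\pd I(L)\leq i$. Each block has finite global dimension by \ref{F1}, so the
coresolution is finite and the theorem is proved.
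\end{proof}

\section{Regularity of $\mathcal{S}$-subcategories in $\mathcal{O}$}\label{s4}

\subsection{The categories $\mathcal{S}^{\mathfrak{p}}$}\label{s4.1}

Let $\Pi_\fp$ and $W_\fp$ be the set of simple roots and the Weyl group of the
Levi factor of $\fp$. Write $w\cdot\lambda=w(\lambda+\rho)-\rho$ for the dot action,
and $L(\lambda)$ for the simple module of highest weight $\lambda$. Let
$\cO_{\mathrm{int}}$ be the sum of the integral blocks of $\cO$. Its Serre
subcategory $\cX$ is generated by those $L(\lambda)$ for which
$w\cdot\lambda<\lambda$ for some $w\in W_\fp$. As in \cite[Subsection~6.1]{KMM},
one sets $\Sp=\cO_{\mathrm{int}}/\cX$.

For $\alpha\in\Pi_\fp$, let $\fq_\alpha=\fb\oplus\fg_{-\alpha}$. For integral
$\lambda$, we have
\begin{equation}\label{eqX}
L(\lambda)\in\cX\quad\Longleftrightarrow\quad
L(\lambda)\in\cO^{\fq_\alpha}\text{ for some }\alpha\in\Pi_\fp.
\end{equation}
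Indeed, $L(\lambda)\in\cO^{\fq_\alpha}$ if and only if
$\langle\lambda+\rho,\alpha^\vee\rangle>0$, see \cite[Chapter~9]{Hu}, and in this
case $s_\alpha\cdot\lambda<\lambda$. If instead
$\langle\lambda+\rho,\alpha^\vee\rangle\leq 0$ for all $\alpha\in\Pi_\fp$, then
$w\cdot\lambda\geq\lambda$ for all $w\in W_\fp$, by induction on the length of $w$.

\subsection{$\mathcal{S}^{\mathfrak{p}}$ is Auslander-Gorenstein}\label{s4.2}

\begin{theorem}\label{thmS}
Every block of $\Sp$ is Auslander-Gorenstein.
\end{theorem}

\begin{proof}
We apply Section~\ref{s3} to $\cO=\cO^{\fb}$, so $P(L)$ and $I(L)$ are now taken in
$\cO$. Let $\pi:\cO_{\mathrm{int}}\to\Sp$ be the quotient functor. On a block
$A$-mod of $\cO_{\mathrm{int}}$, it is the exact functor
$A\text{-mod}\to eAe\text{-mod}$, $M\mapsto eM$, where the idempotent $e$
corresponds to the simple modules outside $\cX$. So the indecomposable projective
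and injective objects of $\Sp$ are the $\pi P(L)$ and the $\pi I(L)$, respectively,
for simple $L\in\cO_{\mathrm{int}}$ outside $\cX$.

Fix such an $L$, and let $J^\bullet$ be the minimal injective coresolution of
$P(L)$ in $\cO$. By \eqref{eqX} and Proposition~\ref{propKey}\ref{propKey.3}, we
have $\Ext^i_{\cO}(L',P(L))=0$ for all $i$ and all simple $L'\in\cX$. Thus
$J^\bullet$ involves only modules $I(L')$ with $L'\notin\cX$, and $\pi J^\bullet$ is
a finite injective coresolution of $\pi P(L)$.

Applying $\star$, we see that the minimal projective resolution of $I(L)$ involves
only modules $P(L')$ with $L'\notin\cX$. So $\pi$ takes it to a projective
resolution, and $\pd\pi I(L)\leq\pd I(L)$. This holds for every simple
$L\notin\cX$, and hence for every indecomposable summand of $J^i$. By
Theorem~\ref{thmO}, we conclude that $\pd\pi J^i\leq\pd J^i\leq i$.
\end{proof}

This completes the proof of Theorem~\ref{thmA}.

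\section{Applications to injective and tilting modules}\label{s5}

\subsection{Projective dimension of injective modules}\label{s5.1}

We return to $\Op$ and the notation of Section~\ref{s3}. The {\em grade} of a
module $M$ is the least $j$ such that $\Ext^j(M,P)\neq 0$ for some projective $P$.

\begin{corollary}\label{corPd}
For a simple module $L\in\Op$, both the grade of $L$ and $\pd I(L)$ are equal to
$2\big(\dim(\fg/\fp)-\GK L\big)$.
\end{corollary}

\begin{proof}
Since $\Hom(L,I(L))\neq 0$, dimension shifting along a minimal projective
resolution of $I(L)$ shows that the grade $j$ of $L$ is at most $\pd I(L)$. By
Proposition~\ref{propKey}\ref{propKey.2} and \eqref{eqPd}, we get
$2c(L)\leq j\leq\pd I(L)\leq 2c(L)$.
\end{proof}

These projective dimensions were computed in terms of the $\mathbf{a}$-function
in \cite{Ma1,Ma2,CM}. The equality of the grade of $L$ and $\pd I(L)$ is a general
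property of Auslander-Gorenstein algebras, and characterizes them, see \cite{KMT}.

\subsection{Tilting coresolutions}\label{s5.2}

A single application of $D$ also recovers the property called
{\em Auslander-Ringel regularity} in \cite{KMM}.

\begin{corollary}\label{corAR}
Every projective object of $\Op$ has a finite coresolution by tilting modules in
which the $i$-th term has projective dimension at most $i$.
\end{corollary}

\begin{proof}
Let $Q_\bullet$ be the minimal projective resolution of $T_L$. By \eqref{eqE} and
Lemma~\ref{lemT}, the complex $DQ_\bullet$ is a tilting coresolution of
$DT_L\cong P(L)$. Suppose that $T_{L'}$ occurs in position $i$. Then
$\Ext^i(L',T_L)\cong\Ext^i(T_L,L')\neq 0$. So $E^iL'\neq 0$ by \eqref{eqT}, and
$c(L')\leq i$ by Lemma~\ref{lemGK}\ref{lemGK.1}. If $\Ext^a(N,T_{L'})\neq 0$ for some
$N$, then \eqref{eqT}, \eqref{eqMin} and Lemma~\ref{lemGK}\ref{lemGK.2} give
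$a\leq c(L')$. Hence $\pd T_{L'}=\idim T_{L'}\leq c(L')\leq i$.
\end{proof}

\subsection{$\mathfrak{sl}_3$-example}\label{s5.3}

Let $\fg=\mathfrak{sl}_3$, with simple reflections $s$ and $t$ and longest element
$w_0$, and write $L_w=L(w\cdot 0)$. Take $\fp$ with $W_\fp=\{e,s\}$, so that
$\dim(\fg/\fb)=3$ and $\dim(\fg/\fp)=2$. Corollary~\ref{corPd} gives the following
values, where a dash means that $L_w\notin\Op$.
\begin{displaymath}
\begin{array}{c||c|c|c|c|c|c}
w&e&s&t&st&ts&w_0\\ \hline\hline
\GK L_w&0&2&2&2&2&3\\ \hline
\pd I(L_w)\text{ in }\cO&6&2&2&2&2&0\\ \hline
\pd I(L_w)\text{ in }\Op&4&-&0&-&0&-
\end{array}
\end{displaymath}
They agree with the tables in \cite[Subsections~3.5 and~4.5]{KMM}.

\end{document}
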